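# Fully Dynamic Cycle Detection and Strong Components without Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cycle detection and strongly connected components in a directed graph whose edges are both inserted and deleted. With only one type of update, both problems have almost-linear algorithms. With both types, conditional lower bounds force polynomial update time.

We give a deterministic data structure whose cost adapts to the input. The strong components of a graph are certified by a vertex labeling together with a circulation. Up to a subpolynomial factor, our total time is the number of updates, plus the number of times an edge starts or stops lying on a cycle, plus the total change in the *best sequence of certificates in hindsight*. The data structure receives no predictions and never sees these certificates. The almost-linear incremental and decremental bounds are special cases. Under the OMv conjecture, the linear dependence on the change in the labeling cannot be improved by a polynomial factor.

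## 1 Introduction

Learning-augmented data structures start from the observation that real update sequences are seldom adversarial. If a predictor can describe the solution in advance, the data structure should be able to do less work. McCauley, Moseley, Niaparast and Singh [19] applied this idea to incremental topological ordering and cycle detection. They predict two numbers per vertex that locate it in the final order. With prediction error $\eta$, their total time is $\tilde O(\min\{m+n\eta,\ m\eta^{1/3},\ n^2\})$. This interpolates between linear time and the worst-case bounds of [3, 5]. They ask which other dynamic graph problems can be accelerated in this way.

For incremental cycle detection, worst-case algorithms have since absorbed almost all of the possible gain. Chen et al. [10] detect cycles and maintain strongly connected components (SCCs) under insertions in $m^{1+o(1)}$ total time. Van den Brand et al. [6] obtain the same bound for SCCs under deletions.

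The **fully dynamic** setting is different, and it is the natural one for a dependency graph that is edited over time. Cycle detection takes $O(n^{1.407})$ time per update [9], and polynomial update time is necessary under the OMv conjecture [14]. Under SETH, counting SCCs needs $m^{1-o(1)}$ time per update [1], which is the cost of starting over. Subpolynomial update time therefore has to come from structure in the input.

The structure behind the predictions of [19] is that a single ordering is valid at all times. With deletions there may be no such ordering. The natural replacement is an ordering that *changes slowly*. We show that this assumption is enough to maintain SCCs quickly, and that nobody has to supply the ordering.

### 1.1 Our Contributions

**Drift Model.** Call an edge *cyclic* if it lies on a directed cycle, and *acyclic* otherwise. The SCCs are the connected components of the cyclic edges. Each type of edge has a standard certificate.

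- A *labeling* assigns numbers to the vertices. It never decreases along an edge, and it increases by at least 1 along each acyclic edge. On a DAG it is a topological ordering.
- A *covering circulation* is a nonnegative circulation with at least one unit on each cyclic edge.

Imagine a prover who knows all the updates and keeps these certificates valid. The prover pays 1 whenever the label difference across an edge, or the flow on an edge, grows by 1. Decreases are free, and so is the first positive value on an edge. The least possible payments for the two certificates are the **label drift** $D_{\rm lab}$ and the **circulation drift** $D_{\rm circ}$. Section 2 gives the exact definitions. Let $F$ count the times that an edge switches between cyclic and acyclic.

**Tracking Components.** Our main data structure matches this prover.

**Theorem 1.1.** *Consider $q$ insertions and deletions on an initially empty directed graph that never has more than $m$ vertices or $m$ edges. There is a deterministic data structure that explicitly maintains the set of cyclic edges in total time*

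$$(m+q+F+D_{\rm lab}+D_{\rm circ})\cdot m^{o(1)}.$$

*It reports in $O(1)$ time whether the graph has a cycle, and in $O(\log m)$ time whether two vertices are strongly connected.*

With drift in place of prediction error, the data structure has the three properties sought in [19].

- **Consistent:** Purely incremental and purely decremental sequences have zero drift. We recover the almost-linear SCC bounds of [10] and [6].
- **Robust:** On every input the amortized update time is at most $m^{1+o(1)}$. This is optimal for counting SCCs under SETH.
- **Smooth:** Between these extremes, the time grows linearly with the drift.

For example, suppose that the graphs are DAGs of maximum degree $d$, and that some unknown topological order follows them using $K$ adjacent swaps. Then the total time is $(m+q+dK)\,m^{o(1)}$, however deep the DAGs are.

Drift can also be far smaller than the cost of any explicit ordering. Take two long paths and join them end to start, alternately in one order and the other. An explicit ordering must move $\Omega(n)$ vertices each time. The drift is zero, because every path edge can keep label difference 1.

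**A Lower Bound and a Simple Ordering.** Under OMv, the term $D_{\rm lab}$ cannot be replaced by $D_{\rm lab}^{1-\epsilon}$ (Theorem 5.1). We also record a simple perceptron that maintains an explicit ordering, at a cost polynomial in the depth (Proposition 3.1).

**Limitations.** The main data structure determines the components but does not output a topological order of them. Its overhead is subpolynomial, not polylogarithmic. Drift also charges for how far a label difference grows, and not just for the fact that it changed.

### 1.2 Related Work

Our method descends from the $\ell_1$ interior point method of Chen et al. [11] and its dynamic version by van den Brand, Liu and Sidford [8]. We use the min-ratio cycle structure of [10] (see also [17]) and the min-ratio cut structure of [6] as black boxes. We also borrow their SCC rules: [10] contracts an edge whose flow becomes large, and [6] removes an edge whose slack becomes large.

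Each of these methods keeps a feasible solution, which survives only one type of update. We give up feasibility, so an edge can be added or dropped without any repair. We add a trimming rule that limits the effect of a changing certificate. We then couple a cycle-based and a cut-based process, which hand edges to each other. The cut structure has also recently been applied to residual graphs by Li [18] and to shortest paths by Cui et al. [12].

Comparison with a moving benchmark is standard in online learning [15, 21]. Bhattacharya et al. [4] compete with the offline optimum in *recourse*, for packing and covering problems. Bounded incremental computation [2, 20] charges each update for the smallest repair of the algorithm's own current ordering. Our bound is on running time, and the benchmark is chosen offline for the whole sequence. The learning-augmented algorithms of [7, 13] take a prediction of the update sequence itself. We know of no earlier drift bound for fully dynamic cycle detection or SCCs.

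### 1.3 Organization

Section 2 defines drift. Section 3 presents the simple ordering, and Section 4 proves Theorem 1.1. Section 5 contains the lower bound. Appendix A proves the consequences stated at the end of Section 4.

## 2 Model and Definitions

**Dynamic Graphs.** The vertex set $V$ has size $n$, and $G_0$ has no edges. The graph $G_t$ results from the first $t$ of the $q$ updates. There are no self-loops, and an edge that is deleted and inserted again counts as a new edge. We are given a bound $m\ge\max\{n,6\}$ on the number of edges present at any one time.

A **flip** is a pair $(t,e)$ such that $e$ belongs to both $G_{t-1}$ and $G_t$ and is cyclic in exactly one of them. The number of flips is $F$. We write $x^+=\max\{x,0\}$.

**Certificates.** Fix a constant $c\ge2$ and put $R=m^c$. We view both certificates as vectors $z$ indexed by the edges.

A **labeling** of $G$ is a map $L:V\to\mathbb R$ whose differences $z(u,v)=L(v)-L(u)$ lie in $[0,R]$ on all edges and are at least 1 on acyclic edges. The differences sum to zero around a cycle, so $z$ vanishes on cyclic edges.

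A **covering circulation** of $G$ is a vector $z$ with entries in $[0,R]$ that conserves flow at every vertex and is at least 1 on cyclic edges. A nonnegative circulation is a sum of directed cycles, so $z$ vanishes on acyclic edges.

Both certificates always exist. For the first, number the SCCs in topological order. For the second, add up one directed cycle through each cyclic edge. In both cases all entries are at most $m$.

**Drift.** Let $t_1<t_2<\cdots$ be the times of the insertions. For each $j$, let $z_j$ be the difference vector of a labeling of $G_{t_j}$. For $j\ge2$, define

$$d_j=\sum_e\bigl(z_j(e)-z_{j-1}(e)\bigr)^+,$$

where $e$ ranges over the edges that belong to both $G_{t_{j-1}}$ and $G_{t_j}$ and have $z_{j-1}(e)>0$. The **label drift** is

$$D_{\rm lab}=\inf\ \sum_{j\ge 2}\min\{m,d_j\},$$

with the infimum over all choices of labelings. The cap at $m$ lets the prover replace its entire certificate for a price of $m$.

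The **circulation drift** $D_{\rm circ}$ is defined by the same formulas, with $t_1<t_2<\cdots$ the times of the deletions and $z_j$ a covering circulation of $G_{t_j}$.

## 3 Simple Tracking Ordering

This section illustrates the analysis on an easy case. Suppose that every $G_t$ is a DAG of maximum degree at most $d$. We are given an integer $h$ such that the graphs have labelings $L_t:V\to[0,h]$. The labelings themselves are unknown. Let

$$K=\sum_{t\ge1}\sum_{v\in V}|L_t(v)-L_{t-1}(v)|.$$

### 3.1 Algorithm Description

Each vertex has a label $y(v)\in[0,h]$, initially 0. After an insertion, put the new edge on a worklist. A deletion needs no work beyond removing the edge.

While the worklist is nonempty, remove an edge $(u,v)$ from it. If $y(v)-y(u)<1/2$, lower $y(u)$ by $1/4$, raise $y(v)$ by $1/4$, and clip both to $[0,h]$. Then put all edges incident to $u$ or $v$ on the worklist. When the worklist is empty, $4y$ is an integer topological ordering.

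### 3.2 Analysis

The following is the usual tracking argument for the perceptron, as in [15, 21].

**Proposition 3.1.** *The total running time is $O(q+d(nh^2+hK))$.*

*Proof.* Consider $\|y-L_t\|_2^2$, which starts at no more than $nh^2$. Before clipping, a correction on $(u,v)$ changes it by

$$\tfrac12\bigl[(y(v)-y(u))-(L_t(v)-L_t(u))\bigr]+\tfrac18<-\tfrac18 .$$

Clipping cannot increase it. Replacing $L_{t-1}$ by $L_t$ increases it by at most $2h\|L_t-L_{t-1}\|_1$. Hence there are at most $8(nh^2+2hK)$ corrections, and each costs $O(d)$. ∎

The hidden labeling appears only in the potential, and deletions are free. The next section keeps both features while removing the dependence on $h$ and allowing cycles.

## 4 Tracking Components

The data structure consists of two **engines** that run the same procedure. The *cycle engine* runs after each insertion and finds the edges that have become cyclic. The *cut engine* runs after each deletion and finds the edges that have become acyclic.

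### 4.1 Algorithm Description

**Min-Ratio Oracles.** Let $H$ be a directed multigraph. Its *cycle space* consists of the signed edge vectors that conserve flow at every vertex. Its *cut space* consists of the vectors $\Delta_{(u,v)}=p(v)-p(u)$ for real functions $p$ on the vertices. The two spaces are orthogonal.

Each edge has a weight $\lambda_e>0$ and a gradient $g_e\ge0$. We write $\|\Delta\|=\sum_e\lambda_e|\Delta_e|$.

**Theorem 4.1** ([10] for the cycle space; [6, Definition 5.2 and Theorem 5.4] for the cut space). *Let $H$ have $O(m)$ vertices and edges, with all weights and nonzero gradients in $[m^{-O(1)},m^{O(1)}]$. Let $\mathcal S$ be its cycle space, or its cut space if $H$ is weakly connected. There is a factor $\kappa=m^{o(1)}$, with $\kappa\ge1$, for which the following holds. For parameters $\theta,\delta\in[m^{-o(1)},1]$, a deterministic data structure takes $m^{1+o(1)}$ time to initialize and supports these operations in $m^{o(1)}$ amortized time.*

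1. *Insert or delete an edge. Each edge has a readable counter, which is zero at insertion.*
2. *Step. Either certify that $\langle g,\Delta\rangle\le\kappa\theta\|\Delta\|$ for all $\Delta\in\mathcal S$, or implicitly add to the counters some $\Delta\in\mathcal S$ with $\|\Delta\|\le\delta$ and $\langle g,\Delta\rangle\ge\theta\delta$.*

*In the second case it reports a set of edges that includes every $e$ with $\lambda_e|\mathrm{counter}(e)|\ge\delta$. If each reported edge is then deleted, and possibly reinserted, the amortized number of reports per operation is $m^{o(1)}$.*

In [10], the fully dynamic structure chooses cycles from the weights and gradients alone. The counters are the flows accumulated on its dynamic trees. In [6], the vertex gradient is the net outflow of $g$, and a counter is the change in a potential difference. A step toggles the returned cut by $\delta$ divided by its capacity bound.

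Arbitrarily long sequences are handled by rebuilding after every $m$ operations. The old counters are kept as offsets, and all edges are reported at the next successful step. We count arithmetic operations at unit cost.

**Algorithm Setup.** Take one $\kappa$ that is valid for both oracles, and set

$$\theta=\frac1{2\kappa},\quad \delta=\frac1{14\kappa},\quad a=\frac1{2R},\quad M=4m,\quad B=\ln(16mR),\quad P=\frac{2(B+1)m}{\delta^2}.$$

Each engine has its own oracle. Its edges are either **active** or **passive**. Between updates the arrangement is as follows.

| Engine | Space $\mathcal S$ | Active edges | Passive edges |
|---|---|---|---|
| Cycle | cycle space | acyclic edges of $G_t$ | cyclic edges of $G_t$ |
| Cut | cut space | cyclic edges of $G_t$ | a fixed star from an extra vertex to all of $V$ |

The star only keeps the oracle's graph connected. A passive edge has gradient 0 and weight $1/(2mM)$.

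An active edge has a stored number $\bar x_e$, and its weight and gradient are both $1/\bar x_e$. Its **value** is $x_e=\bar x_e+\mathrm{counter}(e)$. To *set* $e$ to $x$, we delete it from the oracle and reinsert it with $\bar x_e=x$. An edge is set to $a$ whenever it becomes active.

The values are not required to form a vector of $\mathcal S$. Only their changes during a step lie in $\mathcal S$.

**Running an Engine.** A **run** has three stages. Below, a *step* means a successful call to Step.

1. **Restart.** If the engine has made at least $P$ steps since its last restart, or since the beginning, set every active edge to $a$.
2. **Loop.** Call Step until it returns a certificate. After each step, reinsert the reported passive edges. Treat each reported active edge $e$ according to its value:
   - if $x_e>M$, **eject** $e$;
   - if $x_e<a/2$, **raise** $e$ by setting it to $a$;
   - otherwise, set $e$ to $x_e$.
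3. **Trim.** Set every active edge with $\bar x_e>1$ to $1/2$. These edges are kept in a list.

An edge ejected by the cycle engine becomes passive there and active in the cut engine. An edge ejected by the cut engine is removed from that engine and becomes active in the cycle engine.

**Edge Updates.** To insert $e$, make it active in the cycle engine and run that engine. To delete $e$, remove it from both engines and run the cut engine.

We keep a count of the cut engine's active edges. We also store these edges, without directions, in the dynamic connectivity structure of [16], which takes $O(\log^2 m)$ amortized time per change. The count detects cycles, and the connectivity structure answers SCC queries.

**Invariant 4.2.** *Before each call to Step, every active edge satisfies $a/2\le\bar x_e\le M$ and $|x_e-\bar x_e|<\delta\bar x_e$. Values always lie in $[a/4,2M]$, and they are at most 2 outside the loop and trim stages.*

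Indeed, a step changes $x_e$ by at most $\delta\bar x_e$, and every edge that then violates the second inequality is reported. The remaining claims follow from $2\delta\le1/7$ and from trimming. In particular, all weights are polynomially bounded, as Theorem 4.1 requires.

### 4.2 Analysis

We first show that runs terminate.

**Lemma 4.3.** *Each step increases $\sum_{e\text{ active}}\ln x_e$ by at least $\delta^2$.*

*Proof.* For an active edge, let $r_e=\Delta_e/\bar x_e$ and $\rho_e=\Delta_e/x_e$, using the values before the step. Passive edges have zero gradient, so $\sum r_e\ge\theta\delta$. Also $\sum|r_e|\le\delta$.

By Invariant 4.2, $|\rho_e-r_e|\le2\delta|r_e|$ and $|\rho_e|\le2|r_e|\le1/2$. Since $\ln(1+\rho)\ge\rho-\rho^2$ for $|\rho|\le1/2$,

$$\sum_e\ln(1+\rho_e)\ \ge\ \theta\delta-2\delta^2-4\delta^2\ =\ \delta^2. \qquad ∎$$

**Lemma 4.4.** *A run makes at most $P$ steps. Its raises add at most $m$ to the values in total.*

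*Proof.* Consider $\sum\ln x_e$ over the at most $m$ edges that are active when the loop starts. Freeze the value of an edge when it is ejected. Each step increases this sum by at least $\delta^2$, and each raise increases it by at least $\ln2$. Nothing else in the loop changes it.

Values lie in $[a/4,2M]$, so the total increase is at most $m\ln(64mR)=m(B+\ln4)$. This gives at most $P$ steps and at most $m\log_2(64mR)$ raises. Each raise adds less than $a=1/(2R)$. Finally, $\log_2(64mR)\le2R$ because $R\ge m\ge6$. ∎

**Correctness.** Consider the run at time $t$, and assume inductively that the table was accurate for $G_{t-1}$. In the cycle engine, call an edge **proper** if it is acyclic in $G_t$. In the cut engine, call it proper if it is cyclic in $G_t$.

Every proper edge is active when the run starts. This is because an insertion cannot make a cyclic edge acyclic, a deletion cannot make an acyclic edge cyclic, and a newly inserted edge is made active.

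**Lemma 4.5.** *No proper edge is ejected.*

*Proof.* Suppose that $e=(u,v)$ is the first proper edge to be ejected in the run. We find a set $Z$ of proper edges, containing $e$, such that $\sum_{f\in Z}\Delta_f=0$ for every step $\Delta$ made so far.

In the cycle engine, let $S$ be the set of vertices reachable from $v$ in $G_t$. Then $u\notin S$, and no edge leaves $S$. Let $Z$ be the set of edges entering $S$. All of them are acyclic, and every vector in the cycle space sums to zero on $Z$.

In the cut engine, let $Z$ be a directed cycle through $e$. Its edges are proper, so they have been in the oracle's graph throughout the run. Every vector in the cut space sums to zero on $Z$.

In both cases, all edges of $Z$ have been active throughout the run, and only raises have changed $\sum_{f\in Z}x_f$. This sum was at most $2m$ when the loop started. By Lemma 4.4 it is at most $3m$ now. Values are positive, so $x_e\le3m<M$, a contradiction. ∎

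**Lemma 4.6.** *When the loop ends, every active edge is proper.*

*Proof.* Suppose that $e=(u,v)$ is active and not proper. In the cycle engine, let $\Delta$ be the indicator of a directed cycle through $e$. In the cut engine, let $\Delta$ be the cut-space vector whose function $p$ is the indicator of the vertices reachable from $v$ in $G_t$.

In both cases $\Delta\in\mathcal S$. Its entries on active edges are 0 or 1, and $\Delta_e=1$. It has at most $m$ nonzero entries on passive edges, each of absolute value 1.

Let $X=\langle g,\Delta\rangle$, so $X\ge1/\bar x_e\ge1/M$. Then

$$\|\Delta\|\le X+\frac{m}{2mM}\le\frac32X .$$

The final certificate says that $X\le\kappa\theta\|\Delta\|=\frac12\|\Delta\|\le\frac34X$, a contradiction. ∎

By the two lemmas, the run ejects exactly the active edges that are not proper. Hence the table is accurate for $G_t$, and all answers are correct.

**Running Time Analysis.** Fix one engine, and let $t_1<t_2<\cdots$ be the times of its runs. Fix any certificates $z_1,z_2,\ldots$ for these times: labelings for the cycle engine, and covering circulations for the cut engine. Let $d_j$ be as in Section 2.

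In either engine, $z_j$ lies in $[1,R]$ on the proper edges of run $j$ and is zero on all other edges. During run $j$ we use the potential

$$\Psi=\sum_{e\text{ active}}\psi_e,\qquad \psi_e=\ln\frac{x_e}{a}-2\,x_e\,z_j(e).$$

Every term satisfies $\psi_e\le\ln(2M/a)=B$. An edge with value $a$ has $\psi_e\ge-2aR=-1$.

**Lemma 4.7.** *During a run, each step increases $\Psi$ by at least $\delta^2$. Raising or trimming an edge does not decrease $\Psi$.*

*Proof.* The vector $z_j$ is supported on proper edges, which are active throughout the run by Lemma 4.5. It lies in the cut space when the steps lie in the cycle space, and vice versa. So a step leaves $\sum_{e\text{ active}}x_ez_j(e)$ unchanged, and Lemma 4.3 gives the first claim.

Suppose that $e$ is raised from $ra$ to $a$, where $r<1$. Since $2az_j(e)\le1$, its term changes by at least $-\ln r-(1-r)\ge0$.

Suppose that $e$ is trimmed from $x$ to $1/2$. Then $x>1-\delta>1/2$. By Lemma 4.6, $e$ is proper, so $z_j(e)\ge1$. Its term changes by at least $-\ln(2x)+(2x-1)\ge0$. ∎

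Trimming is therefore free. Its purpose is to keep the values bounded at the moments when the certificate changes.

The restarts divide the runs of the engine into **epochs**. At the start of the first loop of an epoch, all active edges have value $a$. For a given epoch, let $T$ be its number of steps. Let $N$ be the number of times that an edge becomes active between the start of its first loop and the end of its last run. Let $J$ be the set of indices of its runs other than the first.

**Lemma 4.8.** *Every epoch satisfies*

$$\delta^2T\le(B+1)(m+N)+4\sum_{j\in J}d_j .$$

*Proof.* We follow $\Psi$ through the epoch. At most $m+N$ terms ever enter the sum, counting those present at the start. Each enters with value $a$, so it contributes at least $-1$ on entry. Each either leaves the sum, by ejection or deletion, or is present at the end. At that moment it is at most $B$. Together, entries, exits and the final value of $\Psi$ account for at most $(B+1)(m+N)$.

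It remains to account for replacing $z_{j-1}$ by $z_j$ between two runs. Consider an edge that is active from the end of run $j-1$ to the start of run $j$. It belongs to both $G_{t_{j-1}}$ and $G_{t_j}$. By Lemma 4.6 it has $z_{j-1}(e)>0$, and by Invariant 4.2 its value is at most 2. Its term therefore drops by at most $4(z_j(e)-z_{j-1}(e))^+$. These drops total at most $4d_j$.

Any other edge that is active at the start of run $j$ still has value $a$. We count it as entering at that moment. By Lemma 4.7, the steps increase $\Psi$ by at least $\delta^2T$ in total, and no remaining operation decreases it. ∎

*Proof of Theorem 1.1.* The last run of an epoch starts with fewer than $P$ steps made in that epoch. By Lemma 4.4, every epoch therefore has $T\le2P$.

Every epoch except the last has $T\ge P$, which means that $(B+1)m\le\delta^2T/2$. For such an epoch, Lemma 4.8 gives

$$T\le\frac2{\delta^2}\Bigl((B+1)N+4\sum_{j\in J}d_j\Bigr).$$

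If some $d_j$ with $j\in J$ exceeds $m$, we use the bound $T\le2P=O(Bm/\delta^2)$ instead. In both cases,

$$T=O\Bigl(\frac B{\delta^2}\Bigl(N+\sum_{j\in J}\min\{m,d_j\}\Bigr)\Bigr).$$

An edge becomes active only when it is inserted or ejected. By Lemma 4.5, every ejection is either a flip or the ejection of an edge that was just inserted. So edges become active at most $2q+F$ times over both engines.

Sum over all epochs of both engines, charge $2P$ to each final epoch, and take the infimum over certificates. The total number of steps is

$$O\bigl(B\delta^{-2}(m+q+F+D_{\rm lab}+D_{\rm circ})\bigr),$$

and $B\delta^{-2}=m^{o(1)}$.

The remaining oracle operations are bounded as follows. There is one unsuccessful call to Step per update. Updates and ejections cause $O(q+F)$ operations. A restart causes $O(m)$ operations and follows at least $P\ge m$ steps. Each trimmed edge can be charged to the report that last set its stored number above 1. The reports, and the constant work each one triggers, are covered by the amortized bound of Theorem 4.1.

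Finally, the connectivity structure receives $O(q+F)$ changes. This gives the stated time. ∎

**Consequences.** The next corollary evaluates the bound in three situations. Its proof is in Appendix A.

**Corollary 4.9.**

1. *If the updates form $k$ blocks, each consisting only of insertions or only of deletions, the total time is $k\,m^{1+o(1)}$.*
2. *Suppose that all graphs are DAGs of maximum degree at most $d$, with labelings $L_t$ of total change $K=\sum_t\|L_t-L_{t-1}\|_1$. Then the total time is $(m+q+dK)\,m^{o(1)}$.*
3. *Suppose that an offline algorithm keeps each cyclic edge assigned to a directed cycle through it in the current graph. Let $K$ be the total length of the cycles over all assignments and reassignments. Then the total time is $(m+q+K+D_{\rm lab})\,m^{o(1)}$.*

Part 2 removes both depth factors from Proposition 3.1, at the price of not producing the order.

## 5 Lower Bound

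In the OuMv problem, an $N\times N$ Boolean matrix $A$ is given. Then $N$ pairs of sets $X,Y\subseteq[N]$ arrive online. For each pair, we must decide whether $A$ has a 1 in $X\times Y$. Under the OMv conjecture, this cannot be done in $O(N^{3-\epsilon})$ total time for any constant $\epsilon>0$, even with randomization [14]. We compute the drift of the standard reduction.

**Theorem 5.1.** *Assume the OMv conjecture, and fix $\epsilon>0$. No algorithm maintains whether a fully dynamic graph has a cycle in total time*

$$O\bigl((m+q+F+D_{\rm circ})^{3/2-\epsilon}+D_{\rm lab}^{\,1-\epsilon}\bigr).$$

*Proof.* Use vertices $s,u_1,\ldots,u_N,w_1,\ldots,w_N$. First insert $(u_i,w_j)$ for every entry $A_{ij}=1$.

For a query $(X,Y)$, insert $(s,u_i)$ for all $i\in X$. Then insert the edges $(w_j,s)$ for $j\in Y$ one at a time, stopping if a cycle appears. A cycle appears exactly when the answer is yes. Finally, delete the edges of this query in reverse order. Both $m$ and $q$ are $O(N^2)$.

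The graph is acyclic after every deletion, so $D_{\rm circ}=0$. If a cycle appears, every cycle uses the last inserted edge $(w_{j^*},s)$. At most $2N$ other edges are then cyclic, so $F=O(N^2)$.

To bound $D_{\rm lab}$, use the following labels during a query:

| Vertices | Label |
|---|---|
| $u_i$ with $i\notin X$ | 0 |
| $w_j$ with no in-neighbor $u_i$, $i\in X$ | 1 |
| $s$ | 2 |
| $u_i$ with $i\in X$ | 3 |
| all other $w_j$ | 4 |

This is a labeling until a cycle appears. The labels for the first query also serve while the matrix is being inserted.

At the insertion that creates a cycle, give label 2 to $w_{j^*}$ and to its in-neighbors $u_i$ with $i\in X$. Together with $s$, these vertices form the only nontrivial SCC. Every edge outside this SCC still has difference at least 1.

The labeling changes at most twice per query, so $D_{\rm lab}\le2Nm=O(N^3)$. An algorithm with the stated bound would solve OuMv in $O(N^{3-2\epsilon})$ time, a contradiction. ∎

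## 6 Conclusion

Fully dynamic SCCs can be maintained in time nearly proportional to the number of updates, the number of flips, and the drift of the best certificate sequence. The data structure needs no description of that sequence.

Two questions remain open here. Can an explicit topological order be maintained with no polynomial dependence on the depth, in time nearly proportional to the number of updates plus the best offline relabeling cost? And can drift be replaced by the number of edges whose certificate entry changes, regardless of how much it changes?

## A Omitted Proofs

*Proof of Corollary 4.9.*

**Part 1.** A block contains at most $m$ updates. Within a block each edge flips at most once, and there are at most $m$ flips. So $q$ and $F$ are both at most $km$.

Consider a block of insertions ending at time $b$. For each time $i$ in the block, choose a labeling $\pi_i$ of $G_i$ with differences at most $m$. At time $t$ in the block, use

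$$L_t=\sum_{i=t}^b\pi_i .$$

Since $G_t\subseteq G_i$ for $i\ge t$, every summand has nonnegative differences on $G_t$. The summand $\pi_t$ has difference at least 1 on the acyclic edges of $G_t$. All differences of $L_t$ are at most $m^2\le R$, so $L_t$ is a labeling. No edge's difference increases with $t$, so the block contributes no drift internally.

For a block of deletions ending at time $b$, choose a covering circulation $\phi_i$ of each $G_i$ with entries at most $m$. At time $t$, use $\sum_{i=t}^b\phi_i$. Since $G_i\subseteq G_t$ for $i\ge t$, this is a covering circulation of $G_t$. Its entries are at most $m^2$ and do not increase with $t$.

Passing from one block to the next block of the same type costs at most $m$. Hence $D_{\rm lab}+D_{\rm circ}\le km$. Both drifts are zero when the sequence is a single block of insertions, possibly followed by a single block of deletions. Theorem 1.1 gives the claim.

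**Part 2.** No edge is ever cyclic, so $F=D_{\rm circ}=0$. The difference on an edge changes by at most the total change in the labels of its two endpoints. Therefore

$$d_j\le d\,\|L_{t_j}-L_{t_{j-1}}\|_1 .$$

By the triangle inequality, $D_{\rm lab}\le dK$. If the labels are positions in a total order, each adjacent swap contributes at most 2 to $K$.

**Part 3.** At each deletion time, add up the cycles currently assigned. This gives a covering circulation with entries at most $m$. An entry increases only when a newly assigned cycle passes through its edge, so $D_{\rm circ}\le K$.

A flip to cyclic requires a new assignment, and a flip to acyclic ends one. Hence $F\le2K$, and Theorem 1.1 applies. ∎
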